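\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\Ks}{\mathbf{k}^{\times}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\bo}{\boxplus}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
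\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The center of monoidal $n$-categories in higher Dijkgraaf--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 1$, every finite higher group $\G$ and every twist $\om$, we compute the center of the monoidal $n$-category $n\Ve_\G^\om$ and the sylleptic center of this center. The case of an ordinary finite group is a conjecture of Kong, Tian and Zhou. We then classify these centers up to braided equivalence for finite $m$-groups with $n\geq 2m$. In this range the center determines $\G$, and the range is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\om\in Z^{n+2}(G,\Ks)$. The center of the monoidal $n$-category $n\Ve_G^\om$ models the defects of codimension at least two in $(n+2)$-dimensional Dijkgraaf--Witten theory. For $n=1$ it is the representation category of the twisted Drinfeld double, which Willerton described by transgression \cite{Wi}. Kong, Tian and Zhou computed it for $n=2$ and showed that its sylleptic center is trivial. They conjectured that their formula holds for all $n$ \cite[Theorems 1.1, 1.3 and Conjecture 1.2]{KTZ}.

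The field $\K$ is algebraically closed of characteristic zero unless stated otherwise. We work with Cauchy complete linear $n$-categories, recalled in Section \ref{sec center}. A \emph{finite higher group} $\G$ is the loop space of a pointed connected $\pi$-finite space $B\G$. It is a \emph{finite $m$-group} if $B\G$ is $m$-truncated. A \emph{twist} is a pointed map from $B\G$ to the space of invertible objects of $(n+2)\Ve$. Every class in $H^{n+2}(B\G,\Ks)$ gives a twist.

The components of the free loop space $LB\G$ are indexed by the conjugacy classes $[h]$ of $\pi_0\G$. We write $BC_\G(h)$ for the component of $h$, and $\tau_h(\om)$ for the holonomy of $\om$ on it. Our first result proves the conjecture and extends it to all finite higher groups.

\begin{thm}\label{thm1}
For every $n\geq1$, finite higher group $\G$ and twist $\om$, there is an equivalence of $n$-categories
$$\cz(n\Ve_\G^\om)\simeq \bo_{[h]}\ n\Rep(C_\G(h),\tau_h(\om)).$$
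If $\G=G$ is a finite group and $\om$ is a cocycle, this holds over any field, and
\begin{equation}\label{eq tau}
\tau_h(\om)(x_1,\dots,x_{n+1})=\prod_{i=0}^{n+1}\om(x_1,\dots,x_i,h,x_{i+1},\dots,x_{n+1})^{(-1)^i}.
\end{equation}
\end{thm}

The braided monoidal structure is described in Section \ref{sec braided}. Our second result computes the sylleptic center, with no restriction on $\G$. Let $R$ be the algebra of $n$-fold endomorphisms of the unit of $n\Ve_\G^\om$. It is a finite product of copies of $\K$, on which $\pi_0\G$ acts. If $\om$ is trivial, then $R=\K[\pi_n\G]$.

\begin{thm}\label{thm2}
The sylleptic center of $\cz(n\Ve_\G^\om)$ is $(n\Ve)^{\bo r}$, where $r$ is the number of $\pi_0\G$-orbits on the characters of $R$. In particular it is trivial for every finite $n$-group and every twist.
\end{thm}

Our third result says when two centers agree as braided monoidal $n$-categories.

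\begin{thm}\label{thm3}
Let $m,n\geq1$.
\begin{enumerate}
\item Suppose $n\geq 2m$, and let $\G,\HH$ be finite $m$-groups with twists $\om,\eta$. Then $\cz(n\Ve_\G^\om)$ and $\cz(n\Ve_\HH^\eta)$ are braided equivalent if and only if some symmetric monoidal equivalence $m\Rep(\G)\simeq m\Rep(\HH)$ carries $\om$ to $\eta$ up to a constant, in the sense of Section \ref{sec equiv}. In this case $\G\simeq\HH$.
\item If $n<2m$, there are inequivalent finite $m$-groups, with cocycle twists, whose centers are braided equivalent.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor4}
Let $n\geq2$, and let $G,H$ be finite groups with twists $\om,\eta$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cz(n\Ve_G^\om)\simeq\cz(n\Ve_H^\eta)$ as braided monoidal $n$-categories;
\item[(b)] $n\Ve_G^\om\simeq n\Ve_H^\eta$ as monoidal $n$-categories;
\item[(c)] $\varphi^*\om\simeq\eta$ as twists, for some isomorphism $\varphi:H\to G$.
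\end{enumerate}
Suppose that $\om,\eta$ are cocycles, and that either $n\leq4$ or $n\leq 2p-4$ for every prime $p$ dividing $|G|$. Then {\rm (c)} is equivalent to $\varphi^*[\om]=[\eta]$ in $H^{n+2}(H,\Ks)$ for some isomorphism $\varphi$.
\end{cor}

We do not know whether the last assertion holds without the hypothesis on $n$; see Conjecture \ref{conj}. Earlier work enters in three ways.

(1) For finite groups, the formula of Theorem \ref{thm1} is derived on physical grounds in \cite[Section 3.3.3]{BS}; see also \cite{BBG}. Kong and Zheng study group-theoretical fusion $n$-categories and their centers using condensation completion \cite{KZ1,KZ2}. The center of $\Ve_\G$ for a 2-group is treated in \cite{HXZ}. Our proof uses the integral kernel method of Ben-Zvi, Francis and Nadler \cite{BFN}. Related computations for Thom spectra are in \cite{Kl,CCRY}.

(2) Nondegeneracy of centers of fusion $n$-categories is argued in the condensation framework in \cite{JF,KZ1}. The case $n=2$ of Corollary \ref{cor4} is known from the classification of 3+1D topological orders \cite{JF,De}, and \cite{JF} also explains why generalized twists are needed in higher dimensions. To our knowledge, Theorem \ref{thm3}(1) for general $m,n$ is new, as are Theorems \ref{thm1} and \ref{thm2} in the stated generality. The examples in Theorem \ref{thm3}(2) are instances of electric-magnetic duality.

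(3) The foundations are due to Gaiotto and Johnson-Freyd \cite{GJF}, Ramzi \cite{Ra}, and Reutter and Zetto \cite{RZ}. Lemmas \ref{lem amb}, \ref{lem cons} and \ref{lem fourier} adapt ideas on ambidexterity, affineness and Fourier transforms from \cite{HL,Ha,BCSY}. The construction in Lemma \ref{lem tannaka} is modeled on the Nullstellensatzian algebras of \cite{BSY}. We prove all four lemmas in the form needed here.

\section{The center of monoidal $n$-categories}\label{sec center}

We set up the theory in three steps: the $n$-categories, their local systems, and their centers. All limits, colimits and algebras are meant in the $\infty$-categorical sense.

\medskip
\noindent{\bf Step 1: linear $n$-categories.}
Let $\cv$ be a presentably symmetric monoidal $\infty$-category, and let $\Mod_\cv$ be the $\infty$-category of presentable $\cv$-modules. Its morphisms, called \emph{linear} functors, preserve colimits and the $\cv$-action. A module $N$ has Hom objects $\Hom(a,b)\in\cv$. An object $a$ is \emph{atomic} if $\Hom(a,-)$ is linear. The atomic objects of $\cv$ itself are the dualizable ones. A set of objects generates $N$, under colimits and the action, if and only if the corresponding functors $\Hom(a,-)$ are jointly conservative.

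Let $\cv^+\subset\Mod_\cv$ consist of the modules generated by a set of atomic objects, and the linear functors preserving atomic objects. We use the following facts; see \cite{Ra} and \cite[Sections 2--4]{RZ} for (F1) and (F2), and \cite[Section 4.8.5]{HA} for (F3).

\begin{enumerate}
\item[(F1)] Passing to atomic objects identifies $\cv^+$ with the Cauchy complete $\cv$-enriched categories. It is presentably symmetric monoidal, and $\cv^+\to\Mod_\cv$ is symmetric monoidal and preserves colimits. Filtered colimits in $\cv^+$ are computed on Hom objects, followed by Cauchy completion.
\item[(F2)] A linear functor between objects of $\cv^+$ preserves atomic objects if it sends a generating set of atomic objects to atomic objects. It is then fully faithful if it is so on this set.
\item[(F3)] The functor $\Sigma A=(\RMod_A(\cv),A)$ from algebras in $\cv$ to pointed objects of $\cv^+$, or of $\Mod_\cv$, is symmetric monoidal and fully faithful. Its right adjoint is $\Omega(N,a)=\End(a)$. The counit $\Sigma\Omega N\to N$ is an equivalence if and only if $a$ is an atomic generator.
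\end{enumerate}
By Dunn additivity, (F3) gives adjunctions between $E_{j+1}$-algebras in $\cv$ and $E_j$-algebras in $\cv^+$, and likewise for commutative algebras.

Let $\cv_0$ be the ordinary category of $\K$-vector spaces, and put $\cv_n=\cv_{n-1}^+$. An object of $\cv_n$ is a \emph{Cauchy complete linear $n$-category}. We view it either as a $\cv_{n-1}$-module or as its $n$-category of atomic objects. The unit $\one=\one_n$ of $\cv_n$ is $n\Ve$, the $n$-category of dualizable objects of $\cv_{n-1}$. By \cite[Theorem B]{RZ} this is the $n\Ve$ of \cite{GJF}. Monoidal and braided monoidal $n$-categories are $E_1$- and $E_2$-algebras in $\cv_n$.

If $\cv$ is a $(j,1)$-category, then so is every $\cv$-module, in particular every module of linear functors. By induction, $\cv_n$ is an $(n+1,1)$-category.

\medskip
\noindent{\bf Step 2: local systems.}
For a space $Y$ and a functor $N:Y\to\Mod_\cv$, let $\Gamma(Y,N)$ be its limit, with evaluation functors $y^*$. Their left adjoints $y_!$ exhibit $\Gamma(Y,N)$ as the colimit of $N$ as well; see \cite[Example 4.3.11]{HL}. More generally, pullback along a map $f$ has a left adjoint $f_!$, computed by fiberwise colimits. It satisfies base change and the projection formula. In particular,
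\begin{equation}\label{eq bc}
z^*y_!a\simeq\colim_{\gamma:\,y\to z}\gamma a .
\end{equation}

\begin{lemma}\label{lem amb}
Let $Y$ be $\pi$-finite. The functor $\lim_Y:\Fun(Y,\cv_n)\to\cv_n$ is $\cv_n$-linear and equivalent to $\colim_Y$. For $n\geq1$ it sends $N$ to $\Gamma(Y,N)$, and a section is atomic if and only if all its values are atomic.
\end{lemma}

\begin{proof}
For $n=0$ this follows by averaging over finite groups. Let $n\geq1$, and assume the lemma for $\cv_{n-1}$ and all $Y$.

If a section $a$ has atomic values, then $\Hom(a,b)=\lim_y\Hom(a_y,b_y)$ is linear in $b$ by induction. So $a$ is atomic. Conversely, the objects $y_!a$, with $a\in N_y$ atomic, are atomic generators of $\Gamma(Y,N)$. Indeed, the $y^*$ are linear and jointly conservative. By \eqref{eq bc},
$$\Hom(z^*y_!a,-)=\lim_{\gamma:\,y\to z}\Hom(\gamma a,-).$$
This is linear by induction, since the path space is $\pi$-finite. By (F2), $z^*$ preserves atomic objects.

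It follows that $\Gamma(Y,N)$ is both the limit and the colimit of $N$ in $\cv_n$, naturally in $N$. Hence $\lim_Y$ preserves colimits. Tensoring with an object of $\cv_n$ preserves the colimit cone $(y_!)$ and the linear adjunctions $y_!\dashv y^*$. It therefore preserves the limit cone $(y^*)$.
\end{proof}

In particular finite sums and products agree in $\cv_n$; we write them as $\bo$. This part of the proof uses only finite sets $Y$, so it works over any field. The lemma also shows that a $\pi$-finite colimit of dualizable objects of $\cv_n$ is dualizable.

\begin{lemma}\label{lem cons}
If $Y$ is $\pi$-finite and $n$-truncated, then $\lim_Y:\Fun(Y,\cv_n)\to\cv_n$ is conservative.
\end{lemma}

\begin{proof}
Finite direct sums are conservative, since each summand is a retract. This settles $n=0$, and lets us assume that $Y$ is connected with base point $y$. The space $\Omega Y$ is $(n-1)$-truncated. By induction and Lemma \ref{lem amb}, both $\lim_{\Omega Y}$ and $\colim_{\Omega Y}$ are conservative on $\Fun(\Omega Y,\cv_{n-1})$.

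Let $F:N\to N'$ induce an equivalence on $\Gamma$. For atomic $a,b\in N_y$, \eqref{eq bc} gives
$$\Hom(y_!a,y_!b)\simeq\colim_{\gamma\in\Omega Y}\Hom(a,\gamma b).$$
Since $\Gamma(F)$ commutes with $y_!$, the map of local systems $\Hom(a,\gamma b)\to\Hom(F_ya,\gamma F_yb)$ is an equivalence on colimits. Hence it is an equivalence, and $F_y$ is fully faithful by (F2).

For atomic $c\in N'_y$ we have $\Hom(y^*y_!c,-)=\lim_{\gamma\in\Omega Y}\Hom(\gamma c,-)$. A morphism inverted by this functor is inverted by $\Hom(c,-)$. So the objects $y^*y_!c$ generate $N_y'$. They lie in the image of $F_y$, because $\Gamma(F)$ is essentially surjective. This image is closed under colimits and the action, so $F_y$ is an equivalence.
\end{proof}

For $\pi$-finite $Y$, let $\co_n(Y)=\lim_Y\one_n$, a commutative algebra in $\cv_n$. Thus $\co_n(B\G)=n\Rep(\G)$. As a $\cv_n$-module, $\co_{n+1}(Y)=\Fun(Y,\cv_n)$, and $\Omega\co_{n+1}(Y)=\co_n(Y)$. The two lemmas and (F3) give the following.

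\begin{cor}\label{cor aff}
If $Y$ is $\pi$-finite and $n$-truncated, then the unit of $\co_{n+1}(Y)$ is an atomic generator, and $\Sigma\co_n(Y)\simeq\co_{n+1}(Y)$. That is, $\lim_Y$ is a symmetric monoidal equivalence $\Fun(Y,\cv_n)\simeq\Mod_{\co_n(Y)}(\cv_n)$.
\end{cor}

\medskip
\noindent{\bf Step 3: centers.}
The center $\cz_j(B)$ of an $E_j$-algebra $B$ is the final $E_{j+1}$-algebra acting on $B$ in the category of $E_j$-algebras \cite[Section 5.3.1]{HA}. For $j=0$ it is the endomorphism algebra of the underlying object. We call $\cz=\cz_1$ the \emph{center} and $\cz_2$ the \emph{sylleptic center}.

\begin{lemma}\label{lem center}
For $j\geq1$ and an $E_j$-algebra $B$ in $\cv$, we have $\cz_j(B)\simeq\Omega\cz_{j-1}(\Sigma B)$, where the last center is formed in $\cv^+$. For $j=1$ it may also be formed in $\Mod_\cv$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is symmetric monoidal and fully faithful, actions of $C$ on $B$ are the same as actions of $\Sigma C$ on $\Sigma B$. These are classified by maps $\Sigma C\to\cz_{j-1}(\Sigma B)$, hence by maps $C\to\Omega\cz_{j-1}(\Sigma B)$.
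\end{proof}

So $\cz(A)$ is the $E_2$-algebra $\End(\id_{\Sigma A})$, formed in the monoidal category $\Fun_\cv(\Sigma A,\Sigma A)$ of linear endofunctors. For $n=1,2$ this is the usual Drinfeld center. It does not depend on the base point of $\Sigma A$, and it turns a finite product of modules into a product of $E_2$-algebras.

For algebras $B,B'$ in $\cv_n$, the pair $(B,B')$ is an atomic generator of $\Sigma B\times\Sigma B'$ with endomorphisms $B\times B'$. So $\Sigma$ preserves finite products. By Lemma \ref{lem center}, so do $\cz$ and $\cz_2$.

\section{Computation of $\cz(n\Ve_\G^\om)$}

Fix $n\geq1$, and write $\cv=\cv_n$, $\cw=\cv_{n+1}$ and $X=B\G$. Let $\Pic$ denote the space of invertible objects. We have $\Omega\Pic(\cv_{j+1})=\Pic(\cv_j)$ and $\Omega\Pic(\cv_0)=\Ks$. This gives an infinite loop map $B^{n+2}\Ks\to\Pic(\cw)$, which is an isomorphism on $\pi_{n+2}$. A twist is a pointed map $\om:X\to\Pic(\cw)$, and a cocycle gives a twist by composition.

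The monoidal $n$-category $A=n\Ve_\G^\om$ is the Thom algebra $\colim(\Omega\om:\G\to\Pic(\cv))$. For a finite group and a cocycle, it is a sum of copies of $n\Ve$ indexed by $G$, with top associator $\om$. By \cite[Section 7.2]{CCRY}, modules over a Thom algebra form the colimit of the delooped local system:
\begin{equation}\label{eq M}
\Sigma A\simeq M:=\colim_X\om=\Gamma(X,\om).
\end{equation}
For any pointed space $Y$ and pointed map $\zeta:Y\to\Pic(\cv_j)$, iterating \eqref{eq bc} gives
\begin{equation}\label{eq loop}
\Omega^i\colim_Y\zeta\simeq\colim_{\Omega^iY}\Omega^i\zeta\qquad(i\leq j).
\end{equation}

For $\alpha:B\HH\to\Pic(\cv)$, we define $n\Rep(\HH,\alpha)=\lim_{B\HH}\alpha\in\cv$. If $\alpha$ is pointed, Lemma \ref{lem amb} and \eqref{eq M} identify this with the $n$-category of right $(n-1)\Ve_\HH^\alpha$-modules whose underlying object lies in $n\Ve$. For $n=2$ this is the definition used in \cite{KTZ}.

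\subsection{The $n$-category}
Let $p:LX\to X$ be evaluation at the base point of the circle. A loop at $x$ acts on the invertible module $\om_x$ by tensoring with an invertible object of $\cv$. This defines the holonomy $\tau\om:LX\to\Pic(\cv)$, whose restriction to $BC_\G(h)$ is $\tau_h(\om)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: kernels.} Let $q_1,q_2:X\times X\to X$ be the projections and $\Delta$ the diagonal. A section $K$ of $\om^{-1}\boxtimes\om$ defines an endofunctor $\Phi_K=q_{2!}(q_1^*(-)\ot K)$ of $M$. By base change, $\Phi_K\circ x_!$ is tensoring with $K|_{\{x\}\times X}$. So $K\mapsto\Phi_K$ is the equivalence
\begin{equation}\label{eq kernel}
\Gamma(X\times X,\om^{-1}\boxtimes\om)=\lim_x\Gamma(X,\om_x^{-1}\ot\om)\simeq\lim_x\Fun_\cv(\om_x,M)=\Fun_\cv(M,M).
\end{equation}
The local system $\Delta^*(\om^{-1}\boxtimes\om)$ is canonically trivial. By the projection formula, $\Phi_{\Delta_!\one}=\id_M$. Hence
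\begin{equation}\label{eq hom}
\Hom(\id_M,\Phi_K)\simeq\lim_X\Delta^*K .
\end{equation}

\emph{Step 2: base change.} The pullback of $\Delta$ along itself is $LX$. Its two maps to $X$ give two trivializations of $\om^{-1}\boxtimes\om$ over $LX$, which differ by the holonomy. So $\Delta^*\Delta_!\one\simeq p_!\tau\om$. Lemma \ref{lem center} and \eqref{eq hom} give $\cz(A)\simeq\lim_Xp_!\tau\om$.

\emph{Step 3: ambidexterity.} Both $X$ and $LX$ are $\pi$-finite. By Lemma \ref{lem amb},
$$\cz(A)\simeq\colim_Xp_!\tau\om=\colim_{LX}\tau\om\simeq\lim_{LX}\tau\om .$$
Splitting $LX$ into components gives the stated formula.

\emph{Step 4: finite groups.} Steps 1 and 2 work over any field. If $\G=G$, then $p$ is a finite covering. Finite sums and products agree in $\cv$, so $p_!\simeq p_*$. Thus $\cz(A)\simeq\lim_{LX}\tau\om$ over any field.

If $\om$ is a cocycle, then $\tau\om$ is the slant product of $\mathrm{ev}^*\om\in H^{n+2}(S^1\times LX,\Ks)$ with $[S^1]$. On the component of $h$, the map $\mathrm{ev}$ is induced by the homomorphism $\Z\times C_G(h)\to G$, $(i,x)\mapsto h^ix$. The Eilenberg--Zilber shuffle map then gives \eqref{eq tau}. Other sign conventions replace $\tau\om$ by its inverse. This does not change the sum, since reflecting the circle is an automorphism of $LX$ that inverts the holonomy.
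\end{proof}

\subsection{The braided monoidal $n$-category}\label{sec braided}
Let $A_x$ be the endomorphism algebra of $x_!\in\Fun_\cv(\om_x,M)$. At the base point, $A_x=A$. The last equality in \eqref{eq kernel} sends $\id_M$ to $(x_!)_x$, so
\begin{equation}\label{eq fixed}
\cz(A)\simeq\lim_{x\in X}A_x
\end{equation}
as monoidal $n$-categories. Thus the center is the equivariantization of $A$ under conjugation, and its tensor product is induced by concatenation of loops.

The object $M\in\cw$ is dualizable by Lemma \ref{lem amb}. Its endomorphism algebra $E=M\ot M^\vee$ in $\cw$ therefore has underlying monoidal module $\Fun_\cv(M,M)$. By \eqref{eq kernel} this is the category of twisted kernels on $X\times X$ under convolution. The braided monoidal structure of the center is that of $\Omega E$. For $n$-groups, $E$ can in turn be recovered from the center.

\begin{prop}\label{prop morita}
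Let $\G$ be a finite $n$-group.
\begin{enumerate}
\item $\Sigma\cz(A)\simeq E$ as monoidal $(n+1)$-categories.
\item $M$ and $M^\vee$ are atomic generators of the $\cw$-module $\cw$. Hence $\RMod_E(\cw)\simeq\cw$, and $N\mapsto M\ot N$ is a linear equivalence $\cw\to\LMod_E(\cw)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The functor $\Delta^*$ is linear, and it is conservative because $X\times X$ is connected. So \eqref{eq hom} and Lemmas \ref{lem amb} and \ref{lem cons} show that the unit of $E$ is an atomic generator. Now apply (F3).

(2) The functor $\Hom(M,N)=\lim_X(\om^{-1}\ot N)$ is linear and conservative in $N$, by the same lemmas for $\cv_{n+1}$. The same holds for $M^\vee\simeq\colim_X\om^{-1}$. Apply (F3) to $M$ and to $M^\vee$, whose endomorphism algebra is $E^{\mathrm{op}}$.
\end{proof}

For a finite $n$-group, $\Omega^{n+1}X$ is contractible. So \eqref{eq loop} and \eqref{eq fixed} give $\Omega^n\cz(A)=\K$. Moreover $\Sigma\cz(A)\simeq E$ is dualizable, hence an object of $(n+2)\Ve$. Thus $\cz(A)$ is a fusion $n$-category in the sense of \cite{KZ1}.

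\subsection{The unit component}
The algebra $\co_{n+1}(X)$ acts on $M=\lim_X\om$ by pointwise tensor product. This gives an algebra map $\iota:\co_{n+1}(X)\to E$ in $\cw$. By the projection formula and \eqref{eq fixed}, the braided functor $\Omega\iota:n\Rep(\G)\to\cz(A)$ is the limit over $X$ of the unit maps $\one\to A_x$.

\begin{lemma}\label{lem unit}
Let $\G$ be a finite $m$-group with $n\geq2m$, and put $j=n+1-m$. Then
$$\Omega^j\iota:\co_m(X)\longrightarrow\Omega^jE=\Omega^{n-m}\cz(A)$$
is an equivalence of symmetric monoidal $m$-categories. It identifies $\iota$ with the counit $\Sigma^j\Omega^jE\to E$.
\end{lemma}

\begin{proof}
Since $j\geq m+1$, the space $\Omega^jX$ is contractible. By \eqref{eq loop}, the unit map $\one\to\Omega^{j-1}A_x$ is an equivalence. As $\Omega$ preserves limits, $\Omega^j\iota$ is an equivalence of $E_{j+1}$-algebras in $\cv_m$. Now $\cv_m$ is an $(m+1,1)$-category and $j+1>m+1$. So $E_{j+1}$-algebras in $\cv_m$ are the same as commutative algebras \cite[Corollary 5.1.1.7]{HA}. Finally, $\Sigma^j\co_m(X)\simeq\co_{n+1}(X)$ by Corollary \ref{cor aff}, and the counit is natural.
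\end{proof}

\subsection{The sylleptic center}
We reduce a general finite higher group to finitely many $n$-groups. The twists of these $n$-groups are not assumed to be cocycles, which is one reason for allowing general twists. Recall that $R=\Omega^nA=\Omega^{n+1}M$.

\begin{lemma}\label{lem split}
We have $R\cong\K^s$ for some $s\geq0$. There are finite $n$-groups $\G_1,\dots,\G_t$ with twists $\om_i$ such that $M\simeq\bo_i\colim_{B\G_i}\om_i$.
\end{lemma}

\begin{proof}
Let $q:X\to X_{\leq n}$ be the $n$-truncation and $F$ its $n$-connected fiber. Put $N=\colim_F\om$. For $i\leq n$ the space $\Omega^iF$ is connected, so by \eqref{eq loop} the base object of $\Omega^iN$ is an atomic generator. Hence $N\simeq\Sigma^{n+1}\Omega^{n+1}N$. Also $\Omega^{n+1}N=R$, because $\Omega^{n+1}F=\Omega^{n+1}X$.

The algebra $R$ is commutative, being an $E_{n+1}$-algebra in vector spaces. By \eqref{eq loop} it is spanned by invertible elements $u_\gamma$, indexed by the finite group $\pi_{n+1}X$, and some power of each $u_\gamma$ is a scalar. So $R\cong\K^s$, where we allow $R=0$. Since $\Sigma$ preserves finite products, $N\simeq\one^{\bo s}$.

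We next compute $\Aut(N)$. The unit of each $\cv_j$ is indecomposable. Indeed, a decomposition of $\one_j$ decomposes its identity morphism, which is $\one_{j-1}$, and $\one_0=\K$ is indecomposable. An automorphism of $N$ is a matrix $(b_{ij})$ of dualizable objects of $\cv$ with an inverse $(a_{ij})$, so that
$$\bo_j\,a_{ij}\ot b_{jl}\simeq\delta_{il}\one.$$
For each $i$ there is therefore an index $j(i)$ with $a_{i,j(i)}\ot b_{j(i),i}\simeq\one$. Then $a_{i,j(i)}$ is invertible, which forces $b_{j(i),l}=0$ for $l\neq i$. Hence $i\mapsto j(i)$ is a bijection, and $b$ is a monomial matrix with invertible nonzero entries. So $\Aut(N)=\Pic(\cv)\wr S_s$.

The local system $q_!\om$ has fiber $N$. It is therefore the pushforward, along an $s$-sheeted covering $X'\to X_{\leq n}$, of a map $X'\to B\Pic(\cv)\subset\Pic(\cw)$. Take the $B\G_i$ to be the components of $X'$, and use $M=\colim_{X_{\leq n}}q_!\om$.
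\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First let $\G$ be a finite $n$-group. Lemma \ref{lem center} and Proposition \ref{prop morita} give
$$\cz_2(\cz(A))\simeq\Omega\cz(E)\simeq\Omega\End(\id_{\RMod_E(\cw)})\simeq\Omega\End(\id_\cw)=\Omega\one_{n+1}=n\Ve .$$

In general, Lemma \ref{lem split} gives $\cz(A)\simeq\prod_{i=1}^t\cz(n\Ve_{\G_i}^{\om_i})$ as $E_2$-algebras. Hence $\cz_2(\cz(A))\simeq(n\Ve)^{\bo t}$ and $\Omega^n\cz(A)\cong\K^t$. On the other hand, \eqref{eq fixed} gives $\Omega^n\cz(A)\cong R^{\pi_0\G}$. Since $R\cong\K^s$, the dimension of this algebra is the number of orbits on the characters of $R$. So $t=r$.
\end{proof}

\subsection{Equivalences of centers}\label{sec equiv}
Let $\HH$ be a second finite higher group with twist $\eta$. Put $Y=B\HH$, and define $A'$, $M'$, $E'$ and $\iota'$ accordingly.

Suppose that $X$ and $Y$ are $m$-truncated with $m\leq n$. By Corollary \ref{cor aff}, a symmetric monoidal equivalence $\Phi:\co_m(X)\to\co_m(Y)$ induces a symmetric monoidal $\cw$-linear equivalence
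$$\Phi_*=\Sigma^{n+2-m}\Phi:\Fun(X,\cw)\longrightarrow\Fun(Y,\cw).$$
We say that $\Phi$ \emph{carries $\om$ to $\eta$ up to a constant} if $\Phi_*(\om\ot L)\simeq\eta$ for some $L\in\Pic(\cw)$.

We do not claim that $\Phi$ is induced by a map of spaces when $m\geq2$. The next lemma shows that the spaces are nevertheless equivalent.

\begin{lemma}\label{lem tannaka}
Let $X,Y$ be $\pi$-finite and $m$-truncated. If $\co_m(X)\simeq\co_m(Y)$ as commutative algebras, then $X\simeq Y$.
\end{lemma}

\begin{proof}
Write $\co=\co_m$, and let $T$ range over the $m$-truncated $\pi$-finite spaces. For a commutative algebra $S$ in $\cv_m$, let $T(S)=\Map(\co(T),S)$ be the space of commutative algebra maps. Evaluation at points gives a natural map $T\to T(S)$. It suffices to find one $S$ for which this map is an equivalence for all $T$, since then $X\simeq X(S)\simeq Y(S)\simeq Y$.

Under Corollary \ref{cor aff}, base change along the evaluation $\co(T)\to\one$ at $t$ is the functor $t^*$. This has two consequences.
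\begin{enumerate}
\item[(i)] The $\co(T)$-algebra $\one$ given by $t$ corresponds to the local system $t_*\one$. So $\one\ot_{\co(T)}\one\simeq t^*t_*\one\simeq\co(\Omega_tT)$, and therefore $\Omega_t(T(S))\simeq(\Omega_tT)(S)$.
\item[(ii)] The functors $t^*$ are jointly conservative. So if $S\neq0$ and $\xi\in T(S)$, then $S'=S\ot_{\co(T)}\one$ is nonzero for some $t\in T$. The image of $\xi$ in $T(S')$ is equivalent to $t$.
\end{enumerate}
An algebra $S$ is zero if and only if the ring $\Omega^mS$ is zero. By (F1), $\Omega^m$ preserves filtered colimits. So a filtered colimit of nonzero algebras is nonzero.

Choose a regular cardinal $\kappa$ such that every $\co(T)$ is a $\kappa$-compact commutative algebra. Starting from $\one$, we build a chain of nonzero algebras of length $\kappa$. At a limit stage we take the colimit. At a successor stage we apply (ii) transfinitely to all pairs $(T,\xi)$ defined over the preceding algebra. Let $S\neq0$ be the colimit of the chain. Every point of $T(S)$ comes from some stage, so $\pi_0T\to\pi_0T(S)$ is surjective.

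This map is also injective. Otherwise we may map $T$ to a two-point set, separating two components that become equal in $T(S)$. The two projections $\K\times\K\to\K\to\Omega^mS$ then agree, which forces $S=0$. Applying this bijectivity to the iterated loop spaces of $T$, and using (i), shows that $T\to T(S)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Suppose that $\Phi_*(\om\ot L)\simeq\eta$. Applying $\Hom(\one,-)$ gives $M\ot L\simeq M'$. Hence $E\simeq E'$ as algebras, and $\cz(A)\simeq\cz(A')$ as $E_2$-algebras.

Conversely, a braided equivalence of centers gives an equivalence of algebras $\Psi:E\to E'$, by Proposition \ref{prop morita}(1). By Proposition \ref{prop morita}(2), we obtain a linear autoequivalence
$$\cw\simeq\LMod_{E'}(\cw)\simeq\LMod_E(\cw)\simeq\cw .$$
It is tensoring with some $L\in\Pic(\cw)$. Evaluating it on $\one$ shows that $M'\simeq M\ot L$ as $E$-modules.

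Put $j=n+1-m$. By Lemma \ref{lem unit}, $\Phi=\Omega^j\Psi$ is a symmetric monoidal equivalence $\co_m(X)\to\co_m(Y)$, and $\Psi\circ\iota\simeq\iota'\circ\Sigma^j\Phi$. So $M'\simeq M\ot L$ as modules over $\co_{n+1}(X)$, where this algebra is identified with $\co_{n+1}(Y)$ by $\Sigma^j\Phi$. Under Corollary \ref{cor aff} for $\cv_{n+1}$, these two modules correspond to the local systems $\eta$ and $\om\ot L$. Hence $\Phi_*(\om\ot L)\simeq\eta$.

Finally, $X\simeq Y$ by Lemma \ref{lem tannaka}. Both spaces are connected, so $\G\simeq\HH$.
\end{proof}

To prove that the range is optimal we use a Fourier transform. Let $C$ be a finite abelian group with dual $\widehat C$. Put $K=K(C,i)$, $K'=K(\widehat C,j)$ and $d=i+j$, where $i,j\geq0$. The cup product $K\times K'\to B^d\Ks\to\Aut(\one_d)$ defines a morphism
$$F_{i,j}:\colim_K\one_d\longrightarrow\lim_{K'}\one_d .$$

\begin{lemma}\label{lem fourier}
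The morphism $F_{i,j}$ is an equivalence.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ it is the usual Fourier transform. In general, the claim is that a pairing between the dualizable objects $\colim_K\one$ and $\colim_{K'}\one$ is perfect. This is symmetric in $K$ and $K'$, so we may assume $i\geq1$.

The functor $F_{i,j}$ sends the base object of $\colim_K\one$ to the unit of $\co_d(K')$. The first is an atomic generator because $K$ is connected. The second is one by Corollary \ref{cor aff}, because $K'$ is $(d-1)$-truncated. By \eqref{eq loop}, the induced map on their endomorphisms comes from looping the cup product in the first variable. So it is $F_{i-1,j}$, up to the automorphism $\pm1$ of $C$. The claim follows from (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
Take $i+j=n+1$ above. The cup product in degree $n+2$ defines $\mathcal L:BK\times K'\to\Pic(\cw)$, which is trivialized over the base point $b$ of $BK$. The trivialization gives a morphism $b_!\one\to\lim_{K'}\mathcal L$ of local systems on $BK$. On the fiber at $b$ it is $F_{i,j}$, up to sign as above. So it is an equivalence.

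Let $P$ be $\pi$-finite, and let $\beta:P\to BK$ be a map with fiber $X$. Put $Y=P\times K'$ and $\eta=(\beta\times\id)^*\mathcal L$. Pulling back along $\beta$ and using Lemma \ref{lem amb}, we get
$$\colim_X\one\simeq\colim_P\beta^*b_!\one\simeq\colim_P\lim_{K'}\eta\simeq\colim_Y\eta .$$
If $X$ and $Y$ are connected, then $n\Ve_{\Omega X}$ and $n\Ve_{\Omega Y}^\eta$ therefore have braided equivalent centers.

Now let $C=\Z_2$ and $i=\lfloor n/2\rfloor+1$. Since $n<2m$, we have $i\leq m$.

If $n$ is even, then $j=i-1\geq1$. Take $P$ to be a point, so that $X=K(\Z_2,i)$ and $Y=K(\Z_2,i-1)$.

If $n$ is odd, then $j=i$. Take $P=K(\Z_2,i)$ and let $\beta$ be the Bockstein, so that $X=K(\Z_4,i)$ and $Y=K(\Z_2\times\Z_2,i)$.

In both cases $X$ and $Y$ are connected, $m$-truncated and inequivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Assume (a), and apply Theorem \ref{thm3}(1) with $m=1$. Over $\K$, the symmetric fiber functor on $\Rep(G)$ is unique up to isomorphism, and its automorphism group is $G$ \cite{DM}. So $\Phi\simeq\varphi^*$ for an isomorphism $\varphi:H\to G$, and $\varphi^*\om\ot L\simeq\eta$. Evaluating at the base point gives $L\simeq\one$. After composing with an automorphism of $\one$, the equivalence $\varphi^*\om\simeq\eta$ is pointed. This proves (c).

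It remains to show that, under either hypothesis, the homomorphism
\begin{equation}\label{eq compare}
H^{n+2}(G,\Ks)\longrightarrow[BG,\Pic(\cv_{n+1})]_*
\end{equation}
is injective.

Suppose $n\leq4$. The unit is the only invertible object of $1\Ve$, $2\Ve$ and $3\Ve$. Indeed, the last two are the Morita categories of semisimple algebras and of multifusion categories, and an invertible object has trivial center and so is Morita trivial; see \cite{DR,GJF,JF}. Let $Q$ be the cofiber of the infinite loop map $B^{n+2}\Ks\to B\Pic(\cv_n)$. We have $\pi_iQ=\pi_0\Pic(\cv_{n+1-i})$ for $1\leq i\leq n+1$, and $\pi_iQ=0$ otherwise. So $\pi_iQ=0$ for $i>n-2$. The kernel of \eqref{eq compare} is therefore the image of
$$[BG,\Omega Q]_*=\Hom(G,\pi_2Q).$$
This group vanishes for $n\leq3$. For $n=4$, each of its elements is a sum of homomorphisms that factor through finite cyclic groups $C$. Since $H^6(C,\Ks)=0$, the image vanishes by naturality and additivity.

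Suppose instead that $n\leq2p-4$ for every prime $p$ dividing $|G|$, and put $d=n+2$. As $\Ks$ is divisible, $H^d(G,\Ks)=\Hom(H_d(G,\Z),\Ks)$. The infinite loop map $B^d\Ks\to\Pic(\cv_{n+1})$ is an isomorphism on $\pi_d$. So a class in the kernel of \eqref{eq compare} vanishes on the image of the stable Hurewicz map $\pi_d^s(BG)\to H_d(G,\Z)$. The stable stems $\pi_i^s$ have no $p$-torsion for $0<i<2p-3$. Since $d\leq2p-2$, no differential leaves $H_d(G,\Z)$ in the reduced Atiyah--Hirzebruch spectral sequence. The Hurewicz map is thus onto, and the class is zero.
\end{proof}

\begin{example}
Take $n=3$ and $G=\Z_2$. Then $H^5(G,\Ks)=\Z_2$ and $H^4(G,\Ks)=0$. By Theorem \ref{thm1}, both classes have center $3\Rep(\Z_2)^{\bo2}$ as a 3-category. By Corollary \ref{cor4}, the two braided monoidal structures are inequivalent.
\end{example}

Corollary \ref{cor4} shows that for every $n\geq2$ the center is a complete invariant of the monoidal $n$-category $n\Ve_G^\om$. What we have not settled is whether a nonzero cohomology class can give a trivial twist when $n\geq5$ and $|G|$ has small prime factors. This depends on the invertible objects of $j\Ve$ for $j\geq4$. We expect that it does not happen.

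\begin{conj}\label{conj}
The map \eqref{eq compare} is injective for every $n$ and every finite group $G$. Consequently, for $n\geq2$, the braided monoidal $n$-category $\cz(n\Ve_G^\om)$ determines the pair $(G,[\om])$ up to isomorphism.
\end{conj}

\begin{thebibliography}{CCRY}
\bibitem[BBG]{BBG} T. Bartsch, M. Bullimore, A. Grigoletto, \emph{Representation theory for categorical symmetries}, arXiv:2305.17165.
\bibitem[BCSY]{BCSY} T. Barthel, S. Carmeli, T. Schlank, L. Yanovski, \emph{The chromatic Fourier transform}, arXiv:2210.12822.
\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis, D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BS]{BS} L. Bhardwaj, S. Sch\"afer-Nameki, \emph{Generalized charges, Part II}, arXiv:2305.17159.
\bibitem[BSY]{BSY} R. Burklund, T. Schlank, A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.
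\bibitem[CCRY]{CCRY} S. Carmeli, B. Cnossen, M. Ramzi, L. Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.
\bibitem[De]{De} T. D\'ecoppet, \emph{Drinfeld centers and Morita equivalence classes of fusion 2-categories}, arXiv:2211.04917.
\bibitem[DM]{DM} P. Deligne, J. Milne, \emph{Tannakian categories}, Lecture Notes in Math. 900 (1982).
\bibitem[DR]{DR} C. Douglas, D. Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.
\bibitem[GJF]{GJF} D. Gaiotto, T. Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.
\bibitem[Ha]{Ha} Y. Harpaz, \emph{Ambidexterity and the universality of finite spans}, arXiv:1703.09764.
\bibitem[HL]{HL} M. Hopkins, J. Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, 2013.
\bibitem[HXZ]{HXZ} M. Huang, H. Xu, Z.-H. Zhang, \emph{The 2-character theory of finite 2-groups}, arXiv:2404.01162.
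\bibitem[JF]{JF} T. Johnson-Freyd, \emph{On the classification of topological orders}, arXiv:2003.06663.
\bibitem[Kl]{Kl} I. Klang, \emph{The factorization theory of Thom spectra and twisted non-abelian Poincar\'e duality}, arXiv:1606.03805.
\bibitem[KTZ]{KTZ} L. Kong, Y. Tian, S. Zhou, \emph{The center of monoidal 2-categories in 3+1D Dijkgraaf-Witten theory}, arXiv:1905.04644.
\bibitem[KZ1]{KZ1} L. Kong, H. Zheng, \emph{Categories of quantum liquids I}, arXiv:2011.02859.
\bibitem[KZ2]{KZ2} L. Kong, H. Zheng, \emph{Categories of quantum liquids II}, arXiv:2107.03858.
\bibitem[Lu]{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Ra]{Ra} M. Ramzi, \emph{Dualizable presentable $\infty$-categories}, arXiv:2410.21537.
\bibitem[RZ]{RZ} D. Reutter, M. Zetto, \emph{Cauchy completeness and dualizability in higher category theory}, arXiv:2612.51052.
\bibitem[Wi]{Wi} S. Willerton, \emph{The twisted Drinfeld double of a finite group via gerbes and finite groupoids}, arXiv:math/0503266.
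\end{thebibliography}

\end{document}
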